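\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{Orderings of Levels and the Hardness of Eulerian Avoidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph $F$ is Eulerian-avoidable if, for each $k$, all Eulerian
digraphs of sufficiently large minimum out-degree have an $F$-free
subdigraph of minimum out-degree at least $k$. Lei, Wang, Xu, and Yang
decided which orientations of $C_4$ have this property. We show that the
general classification problem has no efficient solution unless
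$\mathrm P=\mathrm{NP}$. Deciding Eulerian avoidability is coNP-hard,
even for connected oriented graphs of arbitrarily large girth with a
height function taking six values. For regular hosts, in contrast, a
simple classification is known.

We also construct Eulerian-avoidable oriented graphs of arbitrarily large
girth none of whose cycles is Eulerian-avoidable. Both results follow
from two general criteria, one for each answer, which relate Eulerian
avoidability to linear orderings of the levels of a height function.
\end{abstract}

\section{Introduction}

In 1983, Thomassen~\cite{T} conjectured that sufficiently large average
degree forces a subgraph whose average degree and girth both exceed any
prescribed bounds. K\"uhn and Osthus~\cite{KO} showed that one can always
reach girth six. The problem can be posed one forbidden subgraph at a
time: which graphs $F$ can always be destroyed by passing to a subgraph
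that still has large degree?

Christoph, Janzer, Petrova, and Steiner~\cite{CJPS} took up this question
for digraphs. They call a digraph $F$ \emph{avoidable} if for each $k$
there is a $d$ such that all digraphs of minimum out-degree at least $d$
have an $F$-free subdigraph of minimum out-degree at least $k$. Directed
cycles are avoidable by a theorem of Dellamonica, Koubek, Martin, and
R\"odl~\cite{DKMR}, and so are the orientations of $C_3$ and
$C_5$~\cite{CJPS}. Restricting the hosts to regular digraphs defines
\emph{regular-avoidable} digraphs. Restricting them to \emph{Eulerian}
digraphs, in which $d^-(v)=d^+(v)$ for every vertex $v$, defines
\emph{Eulerian-avoidable} digraphs.

A map $h:V(F)\to\mathbb Z$ is a \emph{height function} if $h(v)=h(u)+1$
whenever $u\to v$ is an arc. For digraphs with a height function, two of
the three problems have been solved. Lei, Wang, Xu, and Yang~\cite{LWXY}
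proved that no such digraph is avoidable. By~\cite{CJPS}, a digraph is
regular-avoidable unless it is a \emph{grounded forest}, that is, an
oriented forest with a height function that is constant on the vertices
of in-degree at least two. The Eulerian problem lies between these two.
Answering a question from~\cite{CJPS}, Lei et al.~\cite{LWXY} showed that
one-directed complete bipartite digraphs are not Eulerian-avoidable,
whereas the four-cycle formed by two directed paths of length two is.

It is natural to look for a classification of all Eulerian-avoidable
digraphs. Our main result shows that no classification can be checked in
polynomial time unless $\mathrm P=\mathrm{NP}$. Girth and connectivity
always refer to the underlying graph.

\begin{theorem}\label{thm:hard}
For every fixed integer $g$, it is coNP-hard to decide whether a given
oriented graph $F$ is Eulerian-avoidable. This holds even if $F$ is
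connected, has girth greater than $g$, and has a height function with
values in $\{0,\ldots,5\}$.
\end{theorem}

For regular hosts, any cycle of $F$ certifies that $F$ can be avoided.
Our second result shows, with no complexity assumption, that Eulerian
avoidability cannot be read off from the cycles of $F$ or from its
subdigraphs of bounded order.

\begin{theorem}\label{thm:girth}
For every integer $g$, there is an Eulerian-avoidable oriented graph $F$
with a height function and girth greater than $g$ such that no forest or
cycle contained in $F$ is Eulerian-avoidable. In particular, there are
infinitely many subgraph-minimal Eulerian-avoidable digraphs with a
height function.
\end{theorem}

We derive these theorems from two general criteria. Let $F$ be a nonempty
digraph with a fixed height function $h$ of minimum $0$ and maximum $t$.
Its \emph{levels} are the sets $V_i=h^{-1}(i)$, and $F_{\le i}$ is the
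subdigraph induced by $V_0\cup\cdots\cup V_i$. For subsets $X,Y$ of a
linearly ordered set, write $X<Y$ if $x<y$ for all $x\in X$ and $y\in Y$.
Call $X$ and $Y$ \emph{separated} if $X<Y$ or $Y<X$.

We say that $F$ is \emph{orderable} if its levels can be linearly ordered
so that
\begin{equation}\label{eq:orderable}
N^+(u)<N^+(u')\quad\text{whenever $u<u'$ lie in $V_i$ and in the same
component of $F_{\le i}$.}
\end{equation}

\begin{theorem}\label{thm:negative}
No orderable digraph $F$ is Eulerian-avoidable. More precisely, let
$k=\max\{2,\Delta^+(F)\}$. For every $r$, there is an Eulerian oriented
graph of minimum out-degree at least $r$ all of whose subdigraphs of
minimum out-degree at least $k+1$ contain $F$.
\end{theorem}

The proof builds a layered digraph by repeated amalgamation, using
Ramsey's theorem, and attaches to it the recursive trees of
Lei et al.~\cite{LWXY}. These trees create vertices whose in-degree is far
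larger than their out-degree. The new step is to remove this excess
gradually, through arcs of which each vertex has at most one. Such arcs
are of almost no use to a subdigraph of large minimum out-degree.

For the opposite direction, call two distinct vertices \emph{siblings} if
they have a common in-neighbor. The level $V_i$, where $i<t$, is
\emph{obstructed} if there is no linear order of $V_{i+1}$ in which every
two siblings in $V_i$ have separated out-neighborhoods.

\begin{theorem}\label{thm:positive}
Let $F$ be a connected digraph with levels $V_0,\ldots,V_t$, four
consecutive ones of which are obstructed. For every $k\ge1$, every
Eulerian digraph of minimum out-degree at least $4\cdot9^{2t+2}k^3$ has a
spanning $F$-free subdigraph in which all out-degrees equal $k$. In
particular, $F$ is Eulerian-avoidable.
\end{theorem}

The middle level of the Eulerian-avoidable four-cycle of~\cite{LWXY} is
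obstructed because two siblings share an out-neighbor. An obstruction may
also be global, with no short cycle to witness it. The local lemma
argument of~\cite{LWXY} is replaced here by integral flows and a greedy
choice of intervals.

The two criteria match on the following family. Let $F$ be connected with
levels $V_0,V_1,V_2$, and fix $w\in V_2$. The \emph{stack} $F^*$ consists
of four disjoint copies $F^1,\ldots,F^4$ of $F$ and the three arcs of the
path $w^1\to w^2\to w^3\to w^4$, where $w^i$ is the copy of $w$ in $F^i$.

\begin{corollary}\label{cor:stack}
Let $F$ be a connected digraph with levels $V_0,V_1,V_2$ in which every
vertex of $V_1$ has in-degree at most one. Then $F^*$ is
Eulerian-avoidable if and only if the level $V_1$ of $F$ is obstructed.
\end{corollary}

Table~\ref{tab:hosts} compares the three classes of hosts. Our criteria
do not cover every digraph, and we do not know whether Eulerian
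avoidability is decidable. Nor do we know whether a single obstructed
level suffices in Theorem~\ref{thm:positive}.

\begin{table}[htbp]
\centering
\begin{tabular}{lll}
\hline
Hosts & Can $F$ be avoided? & Source\\
\hline
All digraphs & Never & \cite{LWXY}\\
Eulerian digraphs & coNP-hard to decide & Theorem~\ref{thm:hard}\\
Regular digraphs & Unless $F$ is a grounded forest & \cite{CJPS}\\
\hline
\end{tabular}
\caption{Avoiding a digraph $F$ that has a height function.}
\label{tab:hosts}
\end{table}

The tools we need are gathered in Section~\ref{sec:prelim}.
Sections~\ref{sec:negative} and~\ref{sec:positive} establish the two
criteria. Section~\ref{sec:hard} deduces Corollary~\ref{cor:stack} and
Theorems~\ref{thm:hard} and~\ref{thm:girth}.

\section{Notation and preliminaries}\label{sec:prelim}

All digraphs are finite and have no loops or parallel arcs. An
\emph{oriented graph} is a digraph with no directed cycle of length two.
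We use $N^+(v)$ for the out-neighborhood of $v$, and $d^+(v)$ and $d^-(v)$
for its out-degree and in-degree. The symbols $\delta^+$ and $\Delta^+$
denote minimum and maximum out-degree. A subdigraph on which a minimum
out-degree condition is imposed is understood to be nonempty. Copies of
$F$ need not be induced. Components are those of the underlying graph.

\subsection{Choosing arcs}

\begin{theorem}[Alon~\cite{A}]\label{thm:alon}
The vertices of any digraph can be colored with three colors so that
every vertex $v$ has at least $d^+(v)/3$ out-neighbors whose color differs
from its own.
\end{theorem}

The next lemma is the typing argument of~\cite{CJPS}. We repeat it
because we need a bound at each individual vertex.

\begin{lemma}\label{lem:types}
Let $s\ge1$ and let $D$ be a digraph with $\delta^+(D)\ge1$. There are a
spanning subdigraph $D'$ and maps $c_0,\ldots,c_s:V(D)\to\{1,2,3\}$ such
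that
\begin{enumerate}
\item $d^+_{D'}(v)\ge3^{-(s+1)}d^+_D(v)$ for every vertex $v$;
\item $c_{j+1}(u)=c_j(v)$ for every arc $u\to v$ of $D'$ and $0\le j<s$;
\item $c_j(v)\ne c_{j+1}(v)$ for every vertex $v$ and $0\le j<s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $c_0$ from Theorem~\ref{thm:alon} and delete the monochromatic arcs.
For $j=0,\ldots,s-1$ in turn, let $c_{j+1}(u)$ be a most frequent value of
$c_j$ on the current out-neighbors of $u$, and keep only the arcs from $u$
to out-neighbors with this value. This gives the first two properties.
Every vertex $u$ has an out-neighbor $v$ in $D'$, and
$c_0(u)\ne c_0(v)=c_1(u)$. For $j\ge1$, induction gives
$c_j(u)=c_{j-1}(v)\ne c_j(v)=c_{j+1}(u)$.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $D$ be a digraph and let $Z\subseteq V(D)$. Suppose that
$d^+(x)\ge m\ge k$ for all $x\in Z$, where $k$ is a positive integer.
Then one can choose $k$ arcs leaving each $x\in Z$ so that every vertex
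$v$ is the head of at most $\lceil k\,d^-(v)/m\rceil$ chosen arcs.
\end{lemma}

\begin{proof}
Give each arc leaving $x\in Z$ the weight $k/d^+(x)\le k/m\le1$. The total
weight leaving $x$ is $k$, and the total weight entering $v$ is at most
$k\,d^-(v)/m$. This is a fractional solution of a bipartite flow problem
with unit arc capacities and integral supplies and bounds. The integral
flow theorem gives the required choice.
\end{proof}

We will also use the familiar greedy rule of taking the interval that
ends first.

\begin{lemma}\label{lem:intervals}
Let $\Gamma$ be a graph. Suppose that each vertex $b$ is given more than
$d_\Gamma(b)$ pairwise disjoint nonempty intervals of a finite linearly
ordered set. Then each vertex can choose one of its intervals so that
adjacent vertices choose disjoint intervals.
\end{lemma}

\begin{proof}
Among the intervals of all vertices, take one whose last element $z$ is
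smallest. Call it $I$, and assign it to its owner $b$. Every interval that
meets $I$ contains $z$, so each neighbor of $b$ owns at most one such
interval. Discard these intervals of the neighbors and delete $b$. The
hypothesis still holds, and we continue by induction.
\end{proof}

\subsection{Large girth and betweenness}

The \emph{incidence graph} of a hypergraph joins each edge to the
vertices it contains. The following fact comes from the standard deletion
argument.

\begin{lemma}[\cite{EH,NR}]\label{lem:sparse}
For every $g$ there is an $\varepsilon>0$ such that, for all sufficiently
large $n$, some $3$-uniform hypergraph with $n$ vertices and at least
$n^{1+\varepsilon}$ edges has an incidence graph of girth greater
than $g$.
\end{lemma}

An instance of \textsc{Betweenness} is a finite set $X$ with a family of
ordered triples of distinct elements. The question is whether $X$ has a
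linear order in which the second entry of each triple lies between the
other two.

\begin{theorem}[Opatrny~\cite{O}]\label{thm:opatrny}
\textsc{Betweenness} is NP-complete.
\end{theorem}

\section{Proof of Theorem~\ref{thm:negative}}\label{sec:negative}

An \emph{$r$-block of height $t$} is a digraph $G$ whose vertex set is
partitioned into nonempty layers $L_0,\ldots,L_t$, such that every arc
goes from some $L_i$ to $L_{i+1}$ and
\[
d^+(v)\ge\max\{r,d^-(v)\}\qquad\text{for all }v\notin L_t.
\]
A \emph{$k$-selection} of $G$ is a subdigraph $H$, possibly empty, in
which every vertex of $V(H)\setminus L_t$ has out-degree at least $k$.
A family of selections \emph{covers} $L_0$ if each vertex of $L_0$ belongs
to one of them.

\subsection{Blocks that force an orderable digraph}

The following construction glues a copy of the previous block to every
subset of a large set, in the manner of Tutte's construction of
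triangle-free graphs of large chromatic number.

\begin{lemma}\label{lem:block}
Let $F$ have levels $V_0,\ldots,V_t$, ordered as in~\eqref{eq:orderable},
where $V_0\ne\varnothing$ and the other levels may be empty. Let
$k\ge\max\{1,\Delta^+(F)\}$. For all positive integers $r,R$, there is an
$r$-block $G$ of height $t$, with $L_t$ linearly ordered, that has the
following property. If $k$-selections $H_1,\ldots,H_R$ cover $L_0$, then
$F$ has an embedding in some $H_i$ that maps each $V_j$ into $L_j$ and is
increasing on $V_t$.
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=0$, take $|L_0|=R|V_0|$.

Let $t\ge1$, and let $G^-$ be a block supplied for $F_{\le t-1}$. Form
$G^+$ by giving each vertex $v$ in the last layer of $G^-$ its own set of
$\max\{r,k+1,d^-(v)\}$ new out-neighbors, called \emph{leaves}. Order the
leaves so that those of $v$ precede those of $v'$ whenever $v<v'$. Let $N$
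be the number of leaves.

Let $L_t$ be a large linearly ordered set. For each $N$-element subset
$S\subseteq L_t$, take a copy $G_S$ of $G^+$ and identify its leaves with
$S$ in increasing order. The copies are otherwise disjoint. Their union
$G$ is an $r$-block of height $t$.

Suppose that $k$-selections $H_1,\ldots,H_R$ of $G$ cover $L_0$. Color
each set $S$ by the tuple $(H_1\cap G_S,\ldots,H_R\cap G_S)$, viewed as a
tuple of subdigraphs of $G^+$. The number of colors does not depend on
$|L_t|$. Put $m=N+|V(F)|$. If $L_t$ is large enough, Ramsey's theorem
gives a set $Y\subseteq L_t$ with
\[
|Y|=|V_t|+(|V_t|+1)m
\]
all of whose $N$-element subsets have the same color
$(H_1^+,\ldots,H_R^+)$. These are $k$-selections of $G^+$, and their
restrictions to $G^-$ are $k$-selections covering its first layer. By
induction, $F_{\le t-1}$ has a level-preserving embedding $\psi$ in some
$H_i^+$ that is increasing on $V_{t-1}$.

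Let $Q$ be a component of $F_{\le t-1}$, and let $N(Q)$ be the set of its
out-neighbors in $V_t$. By~\eqref{eq:orderable}, the vertices of
$V(Q)\cap V_{t-1}$ have disjoint out-neighborhoods, which appear in the
same order as these vertices. Each of their images has at least $k$
leaves as out-neighbors in $H_i^+$. Hence $\psi|_Q$ extends to an
embedding $\psi_Q$ of $F[V(Q)\cup N(Q)]$ in $H_i^+$ that is increasing on
$N(Q)$. Every vertex of the last layer of $G^-$ has more than $k$ leaves,
so $|N(Q)|<N$.

Fix an increasing map $f:V_t\to Y$ that leaves $m$ unused elements in each
gap and at each end. For each $Q$, choose an $N$-element set
$S_Q\subseteq Y$ such that, in $G_{S_Q}$, the leaf $\psi_Q(v)$ is
identified with $f(v)$ for all $v\in N(Q)$. The gaps are large enough for
this. Moreover, at least one leaf is unconstrained and $N<m$, so there are
at least $m\ge|V(F)|$ choices. We may therefore take the sets $S_Q$ to be
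distinct.

Embed each $Q$ in $G_{S_Q}$ using $\psi$, and embed $V_t$ using $f$. This
map is injective and sends every arc of $F$ to an arc of $H_i$. It remains
to check that $f(v)\in V(H_i)$ when $v\in V_t$ has no in-neighbor. Since
$H_i^+$ contains $\psi(V_0)$, it contains a leaf. This leaf is identified
with $f(v)$ for some $N$-element subset of $Y$, so $f(v)\in V(H_i)$.
\end{proof}

\subsection{Recursive trees and funnels}

Fix an orderable digraph $F$, put $k=\max\{2,\Delta^+(F)\}$, and let
$r\ge2$. We first construct a host in which no vertex has a large excess
of incoming arcs.

\begin{lemma}\label{lem:nearly}
There is an oriented graph $D_0$ with $\delta^+(D_0)\ge r$ and
$d^-(v)\le d^+(v)+1$ for every vertex $v$, all of whose subdigraphs of
minimum out-degree at least $k$ contain $F$.
\end{lemma}

\begin{proof}
Take the $r$-block $G$ from Lemma~\ref{lem:block} with $R=r^2$. Let
$\widehat G$ be the disjoint union of $r$ copies of $G$, and let $\Omega$
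be the set of all $F$-free $k$-selections of $\widehat G$. This set is
finite and contains the empty selection.

Suppose that $U\subseteq\Omega$ and $|U|\le r$. Restricting the members of
$U$ to the copies of $G$ gives at most $r^2$ selections of $G$, all
$F$-free. They cannot cover $L_0$. We may thus fix a vertex $s(U)\in L_0$
none of whose $r$ copies belongs to any member of $U$.

Following~\cite{LWXY}, define a rooted tree $T(U)$, directed away from its
root, for each nonempty $U\subseteq\Omega$. If $|U|\le r$, it is a single
vertex with label $s(U)$. Otherwise, choose distinct
$\omega_1,\ldots,\omega_r\in U$ and join a new root to the roots of
disjoint copies of the trees $T(U\setminus\{\omega_j\})$. Take $r$ disjoint
copies of $T(\Omega)$, and let $W$ be the set of their roots.

A \emph{funnel} into an $r$-element set $W_0$ consists of new sets
$W_1,\ldots,W_n$ with $|W_i|=r+i$ and the following arcs. Each vertex of
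$W_i$ has $r$ out-neighbors in $W_{i-1}$, assigned consecutively around a
cyclic order of $W_{i-1}$. Thus each vertex of $W_{i-1}$ receives at most
\[
\left\lceil\frac{r(r+i)}{r+i-1}\right\rceil=r+1
\]
arcs. We call $W_n$ the \emph{mouth} of the funnel.

Build $D_0$ from $\widehat G$ and the trees as follows.
\begin{enumerate}
\item For each $s\in L_0$, add a funnel into the set of the $r$ copies of
$s$. Give each tree leaf with label $s$ exactly $r$ out-neighbors in its
mouth.
\item Add a funnel into $W$. Give each vertex $v$ in the last layer of
$\widehat G$ exactly $\max\{r,d^-_{\widehat G}(v)\}$ out-neighbors in its
mouth.
\end{enumerate}
Make the funnels long enough that all arcs entering a mouth have distinct
heads. Then $D_0$ is an oriented graph with $\delta^+(D_0)\ge r$. Funnel
vertices, tree vertices, and vertices in the first layer of $\widehat G$
have in-degree at most $r+1$. All other vertices satisfy $d^-\le d^+$.
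This proves the degree conditions.

Suppose that $H\subseteq D_0$ is $F$-free and $\delta^+(H)\ge k$. Vertices
of $\widehat G$ outside its last layer received no new outgoing arcs, so
$\omega=H\cap\widehat G$ belongs to $\Omega$.

\begin{claim}\label{clm:dead}
If $\omega\in U$, then $H$ does not contain the root of any occurrence of
$T(U)$ in the recursion.
\end{claim}

We use induction on $|U|$. If $|U|\le r$, then $H$ contains no copy of
$s(U)$. It therefore misses the sets $W_1,\ldots,W_n$ of the corresponding
funnel, one after another, and hence misses the root. If $|U|>r$, then
$\omega$ belongs to at least $r-1$ of the sets $U\setminus\{\omega_j\}$.
By induction, at most one child of the root lies in $H$. As $k\ge2$, the
root does not lie in $H$. This proves the claim.

With $U=\Omega$, the claim shows that $H\subseteq D_0-W$. But $D_0-W$ has
no directed cycle, which contradicts $\delta^+(H)\ge1$.
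\end{proof}

\subsection{Balancing the degrees}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
We may assume that $r\ge2$. Take $D_0$ from Lemma~\ref{lem:nearly}, and
let $P$ be the set of its vertices with $d^-=d^++1$. The sum of $d^+-d^-$
over all vertices is zero. Hence there is a map
$\rho:P\to V(D_0)\setminus P$ with
\[
|\rho^{-1}(v)|=d^+(v)-d^-(v)\qquad\text{for all }v\notin P.
\]
Take $r$ disjoint copies of $D_0$. For each $u\in P$, add a vertex $z_u$
with arcs from all $r$ copies of $u$ and arcs to all $r$ copies of
$\rho(u)$. The resulting oriented graph $D$ is Eulerian and satisfies
$\delta^+(D)\ge r$.

Let $H\subseteq D$ with $\delta^+(H)\ge k+1$. There are no arcs between
the new vertices, so $H$ meets some copy of $D_0$. Each vertex of this
copy has at most one out-neighbor outside it. The restriction of $H$ to
the copy therefore has minimum out-degree at least $k$, and it contains
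$F$ by Lemma~\ref{lem:nearly}.
\end{proof}

\section{Proof of Theorem~\ref{thm:positive}}\label{sec:positive}

Put $s=2t+1$ and $C=3^{s+1}$. Let $D$ be Eulerian, write
$d(v)=d_D^+(v)=d_D^-(v)$, and assume that $d(v)\ge4C^2k^3$ for every $v$.
Apply Lemma~\ref{lem:types} to obtain $D'$ and $c_0,\ldots,c_s$. Then
$d^+_{D'}(v)\ge d(v)/C$. Define
\[
M=\{v:c_t(v)<c_{t+1}(v)\text{ and }c_{t+1}(v)>c_{t+2}(v)\}.
\]
No arc $u\to v$ of $D'$ has both ends in $M$. Indeed, $v\in M$ implies
\[
c_{t+1}(u)=c_t(v)<c_{t+1}(v)=c_{t+2}(u),
\]
and so $u\notin M$.

We first choose the outgoing arcs at the vertices outside $M$. Apply
Lemma~\ref{lem:flow} to $D'$ with $Z=V(D)\setminus M$ and $m=4Ck^3$. It
chooses $k$ arcs leaving each vertex of $Z$, with at most
\begin{equation}\label{eq:indegree}
\left\lceil\frac{d(v)}{4Ck^2}\right\rceil\le\frac{d(v)}{2Ck^2}
\end{equation}
chosen arcs entering any vertex $v$. This is the only place where we use
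that $D$ is Eulerian. Let $\Gamma$ be the graph on $M$ in which two
vertices are adjacent if they are the heads of two chosen arcs with a
common tail. By~\eqref{eq:indegree},
\[
d_\Gamma(b)\le(k-1)\frac{d(b)}{2Ck^2}<\frac{d(b)}{2Ck}
\qquad\text{for all }b\in M.
\]

Fix any linear order of $V(D)$. For each $b\in M$, list its out-neighbors
in $D'$ in increasing order and cut the list into groups of $k$
consecutive entries, discarding a remainder. There are at least
\[
\left\lfloor\frac{d(b)}{Ck}\right\rfloor\ge\frac{d(b)}{2Ck}>d_\Gamma(b)
\]
groups, and they span pairwise disjoint intervals of $V(D)$. By
Lemma~\ref{lem:intervals}, each $b\in M$ can choose one group so that
vertices adjacent in $\Gamma$ choose separated groups. Keep the arcs from
$b$ to its group.

The arcs chosen in the two steps form a spanning subdigraph
$H\subseteq D'$ in which every out-degree equals $k$. All in-neighbors in
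$H$ of a vertex of $M$ lie outside $M$. Consequently,
\begin{equation}\label{eq:separated}
\text{siblings of $H$ that lie in $M$ have separated out-neighborhoods in
$H$.}
\end{equation}

Suppose that $H$ contains a copy of $F$, which we identify with $F$. Let
$t\le p\le s$. For every arc $u\to v$ of $F$, Lemma~\ref{lem:types} gives
\[
c_{p-h(u)}(u)=c_{p-h(u)-1}(v)=c_{p-h(v)}(v).
\]
Since $F$ is connected, $c_{p-h(v)}(v)$ has the same value $\gamma_p$ for
all $v\in V(F)$. Evaluating at a vertex of $V_0$ shows that consecutive
terms of $\gamma_t,\ldots,\gamma_s$ are different.

Let $V_i,\ldots,V_{i+3}$ be obstructed. Then $i+3\le t-1$, so the six
terms $\gamma_{t+i},\ldots,\gamma_{t+i+5}$ are defined. Some ascent among
them is immediately followed by a descent. Otherwise their five steps
would consist of a run of descents followed by a run of ascents, and each
run has at most two steps because the values lie in $\{1,2,3\}$. Thus, for
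some $j\in\{i,\ldots,i+3\}$,
\[
\gamma_{t+j}<\gamma_{t+j+1}\qquad\text{and}\qquad
\gamma_{t+j+1}>\gamma_{t+j+2}.
\]
This says that $V_j\subseteq M$. By~\eqref{eq:separated}, the order of
$V(D)$ induces an order of $V_{j+1}$ in which all siblings in $V_j$ have
separated out-neighborhoods. This is impossible because $V_j$ is
obstructed. Hence $H$ is $F$-free.
\qed

\section{Proofs of Theorems~\ref{thm:hard} and~\ref{thm:girth}}\label{sec:hard}

\subsection{Stacks}

\begin{proof}[Proof of Corollary~\ref{cor:stack}]
The stack $F^*$ is connected. It has a height function in which the three
levels of $F^j$ have heights $j-1$, $j$, and $j+1$. If the level $V_1$ of
$F$ is obstructed, then the levels of $F^*$ of heights $1,2,3,4$ are
obstructed, and Theorem~\ref{thm:positive} applies.

Otherwise, fix an order of $V_2$ in which siblings in $V_1$ have separated
out-neighborhoods. Each vertex of $V_1$ has at most one in-neighbor. We
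can therefore order $V_1$ so that $N^+(u)<N^+(u')$ whenever $u<u'$ are
siblings. Use these orders in every copy of $F$, and extend them
arbitrarily to linear orders of the levels of $F^*$.

We check~\eqref{eq:orderable} at height $j$, where there are at most three
kinds of vertices. The vertices from the first level of $F^{j+1}$ are
isolated in $F^*_{\le j}$. A vertex from the middle level of $F^j$ shares
its component of $F^*_{\le j}$ with no vertex of height $j$ other than its
siblings, and these were ordered correctly. Among the vertices from the
last level of $F^{j-1}$, only $w^{j-1}$ can have an out-neighbor. Thus
$F^*$ is orderable, and Theorem~\ref{thm:negative} applies.
\end{proof}

\subsection{Ordering constraints of large girth}

A \emph{system} $\mathcal S$ on a finite set $X$ is a family of
\emph{constraints} $(\{a,b\},c)$, where $a,b,c\in X$ are distinct. A
\emph{solution} is a linear order of $X$ in which, for each constraint,
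$c$ does not lie between $a$ and $b$. The incidence graph $I(\mathcal S)$
joins each constraint to its three elements. Girth, distance, and
connectivity in $\mathcal S$ refer to $I(\mathcal S)$.

Every system can be made connected without creating a cycle or changing
its solvability. To do so, take an element $w_i$ from each component and
add the constraints $(\{w_i,w_{i+1}\},v_i)$, where the $v_i$ are new
elements. Any solution extends by placing the new elements last.

For a connected system $\mathcal S$ with at least one constraint, define
an oriented graph $F(\mathcal S)$ as follows. Start with $X$. For each
constraint $\sigma=(\{a,b\},c)$, add three vertices
$x_\sigma,y_\sigma,z_\sigma$ and the arcs
\[
x_\sigma\to y_\sigma,\qquad x_\sigma\to z_\sigma,\qquad
y_\sigma\to a,\qquad y_\sigma\to b,\qquad z_\sigma\to c.
\]
This digraph is connected and has three levels, the last of which is $X$.
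Every vertex of its middle level has in-degree one. The sets $\{a,b\}$ and
$\{c\}$ are separated exactly when $c$ does not lie between $a$ and $b$.
Hence Corollary~\ref{cor:stack} gives
\begin{equation}\label{eq:reduction}
F(\mathcal S)^*\text{ is Eulerian-avoidable}
\quad\Longleftrightarrow\quad
\mathcal S\text{ has no solution.}
\end{equation}
Contracting each path $y_\sigma x_\sigma z_\sigma$ turns the underlying
graph of $F(\mathcal S)$ into $I(\mathcal S)$, and the three extra arcs of
the stack are bridges. So the girth of $F(\mathcal S)^*$ is at least that
of $\mathcal S$.

The first part of the next lemma is the counting argument of
Ne\v set\v ril and R\"odl~\cite{NR}. The second part extracts a gadget
from a minimal example, as is done for signal senders in Ramsey
theory~\cite{BEL}.

\begin{lemma}\label{lem:gadget}
For every $g$, the following hold.
\begin{enumerate}
\item Some system of girth greater than $g$ has no solution.
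\item There is a solvable system $\mathcal T$ of girth greater than $g$,
with three elements $a,b,c$ at pairwise distance greater than $g$, such
that $c$ lies between $a$ and $b$ in every solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a hypergraph from Lemma~\ref{lem:sparse}, with $n$ vertices and with
incidence graph of girth greater than $g+2$. Turn each edge into a
constraint by choosing its distinguished element uniformly and
independently. A fixed order satisfies each constraint with probability
$2/3$. The expected number of solutions is thus at most
\[
n!\,(2/3)^{n^{1+\varepsilon}},
\]
which is less than one for large $n$. This proves the first statement.

Pass to a minimal unsolvable subsystem, and obtain $\mathcal T$ from it by
deleting one constraint $(\{a,b\},c)$ while keeping all elements. By
minimality, $\mathcal T$ has a solution, and every solution violates the
deleted constraint. A path of length $\ell$ in $I(\mathcal T)$ between two
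of $a,b,c$ forms a cycle of length $\ell+2$ with the deleted constraint.
Hence $\ell>g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix $\mathcal T$ as in Lemma~\ref{lem:gadget}; it depends only on $g$.
Consider an instance of \textsc{Betweenness} on a set $X$, with at least
one triple. For each triple $(p,q,u)$, add a new copy of $\mathcal T$ and
identify $a,c,b$ with $p,q,u$, respectively. Let $\mathcal S$ be the
resulting system.

A cycle of $I(\mathcal S)$ either lies in one copy of $\mathcal T$ or
contains a path that crosses a copy between two of $a,b,c$. In both cases
its length exceeds $g$.

Every solution of $\mathcal S$ restricts to a solution of the
\textsc{Betweenness} instance. Conversely, take a solution of that
instance. The reverse of a solution of $\mathcal T$ is again a solution.
So each copy of $\mathcal T$ has a solution that agrees with the given
order on its three elements in $X$. The other elements of different
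copies are distinct, so we may insert them into the order one copy at a
time. This gives a solution of $\mathcal S$.

Make $\mathcal S$ connected and form $F(\mathcal S)^*$. This takes
polynomial time. The result is a connected oriented graph of girth
greater than $g$ with a height function taking values in
$\{0,\ldots,5\}$. By~\eqref{eq:reduction}, it is Eulerian-avoidable if and
only if the \textsc{Betweenness} instance has no solution.
Theorem~\ref{thm:opatrny} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
By Lemma~\ref{lem:gadget}, there is a connected unsolvable system
$\mathcal S$ of girth greater than $g$. Put $F=F(\mathcal S)^*$. Then $F$
has girth greater than $g$, and it is Eulerian-avoidable
by~\eqref{eq:reduction}. In view of Theorem~\ref{thm:negative}, it
suffices to show that the cycles and forests in $F$ are orderable.

A cycle of $F$ lies in one copy of $F(\mathcal S)$. If it contains
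$x_\sigma$, then it contains $y_\sigma$ and $z_\sigma$, each with exactly
one out-neighbor on the cycle, and these two out-neighbors are distinct.
Order $X$ arbitrarily, and order each such pair $y_\sigma,z_\sigma$ in the
same way as its two out-neighbors. This gives~\eqref{eq:orderable}.

Now let $T$ be a forest with a height function, and suppose that its
levels $V_0,\ldots,V_i$ have been ordered. For each component $Q$ of
$T_{\le i}$, every vertex of $V_{i+1}$ has at most one in-neighbor in $Q$.
We can thus order the set $N(Q)$ of out-neighbors of $Q$ in $V_{i+1}$ as
\eqref{eq:orderable} requires. The bipartite graph joining each $Q$ to
$N(Q)$ is a forest. It follows that the union of these orders is acyclic:
a shortest cycle in the union would use different components at
consecutive steps, and so would give a closed walk without backtracking
in that forest. Any linear extension of the union is a suitable order of
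$V_{i+1}$. Hence $T$ is orderable.

Finally, a minimal Eulerian-avoidable subdigraph of $F$ is not a forest,
so it has more than $g$ vertices. As $g$ is arbitrary, there are
infinitely many such digraphs.
\end{proof}

\end{document}
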